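# Folding comical sets: the original cubical model of $(\infty,n)$-categories is equivalent to complicial sets, and is cartesian

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campion, Kapulkin and Maehara constructed model structures on marked cubical sets and conjectured that triangulation is a Quillen equivalence to complicial sets. Doherty, Kapulkin and Maehara proved a modified conjecture, in which more open boxes are required to have fillers. We prove the original conjecture by showing that the two model structures are equal. We then determine exactly which markings of the faces parallel to the filling direction make an open box inclusion acyclic. Finally, we prove that these model structures are cartesian whenever the cube category has a connection.

## 1. Introduction

### 1.1. Setting

A *cube category* $\square$ has objects $[1]^n$ and is generated by faces, degeneracies, and a chosen subset of the two kinds of connection (max and min). There are four such categories, and [CKM] uses the one with both connections. Unless stated otherwise, $\square$ is any of the four.

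A *marked cubical set* is a presheaf on $\square$ with a set of marked cubes of positive dimension containing all degenerate cubes. Connections count as degenerate. We write $\mathsf{cSet}^+$ for the resulting category.

We identify the faces of $\square^n$ with words $w\in\{0,1,∗\}^n$, where $∗$ denotes a free coordinate. The word $w[i{:}a]$ is $w$ with its $i$-th letter replaced by $a$. A *facet* is a face of codimension one. For $\alpha\in\{0,1\}$ put $\bar\alpha=1-\alpha$.

Fix $1\le k\le n$ and $\varepsilon\in\{0,1\}$, and let $\mu=∗^n[k{:}\varepsilon]$. The open box $\sqcap^n_{k,\varepsilon}$ omits exactly the faces $∗^n$ and $\mu$. A *marking* is a set $M$ of words of positive dimension. It defines a marked cube $\square^n[M]$ and, by restriction, a marked box. A marking is *parallel* if $w_k=∗$ for all $w\in M$. For $n\geq2$, let $M^+$ be $M$ together with all $2n$ facets. Put

$$j(M)\colon \sqcap^n_{k,\varepsilon}[M]\to\square^n[M],\qquad m(M)\colon\square^n[M^+\smallsetminus\{\mu\}]\to\square^n[M^+]\quad(n\ge2).$$

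Three parallel markings occur in the literature. Each consists of the words with $w_k=∗$ that satisfy a further condition.

- $C=C^n_{k,\varepsilon}$, used in [CKM]: no letter adjacent to position $k$ is $\varepsilon$.
- $D=D^n_{k,\varepsilon}$, used in [DKM]: on each side of position $k$, the nearest letter different from $\bar\varepsilon$, if there is one, is $∗$.
- $E=E^n_{k,\varepsilon}$, the "complementary" faces of Steiner [St]: a letter $w_i\neq ∗$ is $\bar\varepsilon$ if the number of stars strictly between positions $i$ and $k$ is even, and is $\varepsilon$ if that number is odd.

We have $E\subseteq D\subseteq C$. For $(n,k,\varepsilon)=(3,1,0)$,

$$E=\{∗∗∗,\ ∗∗0,\ ∗1∗,\ ∗11\},\qquad D=E\cup\{∗∗1\},\qquad C=D\cup\{∗10\}.$$

In general $E$ has $2^{n-1}$ elements, while the sizes of $C$ and $D$ grow like $3^n$.

For $K\in\{C,D,E\}$, the *$K$-generators* are the maps $j(K)$ and $m(K)$ for all $n,k,\varepsilon$. A marked cubical set is *$K$-comical* if it has the right lifting property against them. A smaller marking demands more fillers.

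A *variant* consists of a number $N\in\{0,1,\dots,\infty\}$ and a choice of saturated or unsaturated. Its *extra generators* are the markers $\square^n\to\square^n[\{∗^n\}]$ for $n>N$ and, in the saturated case, the Rezk maps of [CKM, §3], recalled in §5.

We say that a model structure is *generated* by a set $J$ of monomorphisms if its cofibrations are the monomorphisms, and a map with fibrant codomain is a fibration exactly when it has the right lifting property against $J$. The members of $J$ are then trivial cofibrations. There is at most one such model structure, since cofibrations and fibrant objects determine a model structure [Jo, Prop. E.1.10].

### 1.2. Previously known results

**(K1) Campion–Kapulkin–Maehara** [CKM, §§3, 6, 7]. Suppose $\square$ has both connections. In each variant, the $C$-generators and the extra generators generate a model structure. It is monoidal for the lax Gray product $\otimes$ and the pseudo Gray product $\circledast$. Triangulation $T\colon\mathsf{cSet}^+\to\mathsf{PreComp}$, valued in pre-complicial sets, is left Quillen for the corresponding complicial model structure. It is strong monoidal for both Gray products, the pseudo Gray product of pre-complicial sets being their cartesian product.

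**(K2) Doherty–Kapulkin–Maehara** [DKM] **and Doherty** [D1]. On each cube category and in each variant, the $D$-generators and the extra generators generate a model structure. For this model structure, $T$ is a left Quillen equivalence. The equivalence is proved in [DKM] when there is a connection and in [D1] when there is none. These papers take values in marked simplicial sets. We compose with the pre-complicial reflection, which is a left Quillen equivalence [CKM, §1.3].

**(K3) Steiner** [St, §2]. Cubical nerves of *strict* $\omega$-categories have unique marked fillers for $E$-marked boxes. The $C$-marked boxes suffice in his characterization of these nerves by unique fillers of boxes and shells.

**(K4) Doherty** [D2]. If $\square$ has a connection, the cubical Joyal model structure for $(\infty,1)$-categories is cartesian, and the geometric and cartesian products are naturally weakly equivalent in it.

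The conjecture of Campion, Kapulkin and Maehara, recalled in the introduction of [DKM], is that $T$ is a Quillen equivalence for the model structures of (K1). Result (K2) proves this only after changing the model structure. To my knowledge, the original conjecture has remained open.

### 1.3. New results

**Theorem A.** *On each of the four cube categories, the $C$-comical, $D$-comical and $E$-comical sets coincide. In each variant, the three families of generators, together with the extra generators, generate the same model structure.*

*In particular, the model structures of [CKM] equal those of [DKM]. Hence, for the original model structures of [CKM], triangulation is a left Quillen equivalence, strong monoidal for both Gray products.*

We call these the *comical model structures*. The next theorem shows that $E$ is optimal.

**Theorem B.** *Let $M$ be a parallel marking. In the $N$-trivial comical model structure, saturated or not, $j(M)$ is a weak equivalence if and only if $M$ contains every word of $E^n_{k,\varepsilon}$ of dimension at most $N$.*

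**Theorem C.** *Suppose $\square$ has at least one connection. In every variant:*

1. *the natural map $X\circledast Y\to X\times Y$ is a trivial cofibration for all $X,Y$;*
2. *the comical model structure is cartesian, so the exponential $Y^X$ is fibrant whenever $Y$ is;*
3. *the natural map $T(X\times Y)\to TX\times TY$ is a weak equivalence.*

*If $\square$ has no connections, then (1) and (2) fail.*

Theorem C extends (K4) from $(\infty,1)$-categories to $(\infty,N)$-categories for every $N\le\infty$.

The new content of Theorem A is the equality of the model structures; the Quillen equivalence then follows from (K2). Its proof adapts the folding operations of Brown–Higgins [BH] and Al-Agl–Brown–Steiner [ABS] to a setting without unique composites. The proof of Theorem C uses a connection to separate one coordinate at a time, an idea taken from Doherty's standard decomposition cubes [D2].

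## 2. Preliminaries

We use the following standard facts; see [GM], [DKLS, §1] and [CKM, §§1–2].

**(F1)** Every map of $\square$ is an epimorphism followed by a composite of faces. The epimorphisms are the composites of degeneracies and connections, or equivalently the maps with no constant coordinate. Every cube of a cubical set is uniquely $y\pi$ with $y$ nondegenerate and $\pi$ an epimorphism. We call $y$ its *root*.

**(F2)** The coordinates $g_1,\dots,g_e$ of a map of $\square$ are monotone. If $i<i'$, every variable on which $g_i$ depends precedes every variable on which $g_{i'}$ depends. This holds for the generators and is preserved by composition.

**(F3)** The nondegenerate cubes of a geometric product $X\otimes Y$ are the cubes $x\otimes y$, for unique nondegenerate $x$ and $y$.

**(F4)** Colimits and products in $\mathsf{cSet}^+$ are computed on underlying cubical sets. A cube of a colimit is marked when it is the image of a marked cube. A cube of a product is marked when all its components are.

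A subobject is *regular* if it carries the induced marking.

Let $\mathcal A$ be the smallest class of monomorphisms that contains the isomorphisms and the $C$-generators, is closed under pushout and composition, and satisfies the cancellation rule

$$g\in\mathcal A,\quad gf\in\mathcal A\quad\Longrightarrow\quad f\in\mathcal A .$$

**Lemma 2.1.** *Let $Y$ be $C$-comical, and let $p\colon X\to Y$ have the right lifting property against the $C$-generators. Then $p$ has the right lifting property against $\mathcal A$.*

*Proof.* Consider the monomorphisms that lift against both $p$ and $Y\to\square^0$. We need only check the cancellation rule for this class. Suppose $g$ and $gf$ belong to it. A map to $Y$ extends along $gf$, hence along $f$. Given a lifting problem of $f$ against $p$, extend its bottom map along $g$, solve the resulting problem for $gf$, and restrict along $g$. ∎

Call a parallel marking $M$ *good* if $∗^n\in M$, $j(M)\in\mathcal A$ and, when $n\ge2$, $m(M)\in\mathcal A$. Thus $C$ is good. Two observations follow from (F4).

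- If $M\subseteq M'$ are parallel and $∗^n\in M$, then $j(M')$ and $m(M')$ are pushouts of $j(M)$ and $m(M)$. So a parallel marking containing a good marking is good.
- If $M$ is parallel and $∗^n\in M$, then $j(M^+)$ is a pushout of $j(M)$ followed by $m(M)$.

**Lemma 2.2 (attaching a pair).** *Let $Z\subseteq W$ be a regular subobject, $z$ an $n$-cube of $W$, and $z_0=z\partial_{k,\varepsilon}$. Suppose $z$ and $z_0$ are nondegenerate and not in $Z$, while all other facets of $z$ lie in $Z$. Let $M$ be a parallel marking containing $∗^n$, and suppose that:*

1. *$z$ sends every word of $M$ to a marked cube;*
2. *if $z_0$ is marked, then every facet of $z$ is marked.*

*Let $Z'$ be the regular subobject generated by $Z$ and $z$. Then its only new nondegenerate cubes are $z$ and $z_0$, and $Z\to Z'$ is a pushout of $j(M)$ or of $j(M^+)$. In particular, it lies in $\mathcal A$ if $M$ is good.*

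*Proof.* The cubes of $\square^n$ outside the box are those with root $∗^n$ or $\mu$. By (F1), $z$ maps them injectively to cubes outside $Z$. So $Z'$ is the required pushout on underlying cubical sets. By (F4), the markings agree if we use $j(M)$ when $z_0$ is unmarked and $j(M^+)$ when it is marked. ∎

## 3. Folding

For $\alpha\in\{0,1\}$, define two operations that send a two-letter word to a set of words:

$$\begin{aligned}
P^\alpha:&\quad \alpha\bar\alpha\mapsto\{\alpha\alpha\}, & ∗\bar\alpha&\mapsto\{∗\bar\alpha,\ \alpha∗\}, & \alpha∗&\mapsto\varnothing,\\
Q^\alpha:&\quad \bar\alpha\alpha\mapsto\{\alpha\alpha\}, & \bar\alpha∗&\mapsto\{\bar\alpha∗,\ ∗\alpha\}, & ∗\alpha&\mapsto\varnothing .
\end{aligned}$$

Each fixes the six words not listed for it. Geometrically, each replaces one of the two boundary paths of a square by its composite and an identity.

A *fold* $P_i^\alpha$ or $Q_i^\alpha$ applies this operation at positions $i,i+1$ of a longer word. Folds act on sets of words by taking unions.

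**Proposition 3.1.** *Let $M$ be a good marking for $(n,k,\varepsilon)$, and let $\Phi$ be a fold at positions $i,i+1$, where $k\notin\{i,i+1\}$. Then $\Phi(M)$ is good.*

*Proof.* We treat $\Phi=P_i^1$. For the other three folds, interchange $0$ and $1$, or reverse words, or do both, in the cubical set $F$ constructed below. These operations preserve the family of markings $C$, and the construction uses no connections.

**Step 1: a three-dimensional model.** Let $F$ be the quotient of $\square^3$ that collapses the subcomplex generated by $∗1∗$ and $1∗1$ to a point. We name its cubes by words of length three, writing $101$ for the collapsed vertex.

The square $∗0∗$ embeds in $F$. Outside it there are exactly eight nondegenerate cubes, namely the cubes $s,t$ in rows 1–4 of the table below. We call the four cubes $1∗∗$, $∗∗1$, $∗∗0$, $∗∗∗$ *witnesses*.

In each row, $t$ is a facet of $s$. Column (a) lists the faces of $s$ in the marking $C$ for the box opposite $t$. Column (b) lists the facets of $s$, other than $t$, that are neither witnesses nor degenerate.

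| row | $s$ | $t$ | (a) | (b) |
|---|---|---|---|---|
| 1 | $1∗∗$ | $1∗0$ | $1∗∗,\ 11∗$ | $10∗$ |
| 2 | $∗∗1$ | $0∗1$ | $∗∗1,\ ∗11$ | $∗01$ |
| 3 | $∗∗0$ | $0∗0$ | $∗∗0,\ ∗10$ | $∗00,\ 1∗0$ |
| 4 | $∗∗∗$ | $0∗∗$ | $∗∗∗,\ ∗∗0,\ ∗∗1,\ ∗1∗,\ ∗10,\ ∗11$ | $∗0∗$ |
| 5 | $∗∗∗$ | $∗0∗$ | $∗∗∗,\ 1∗∗,\ ∗∗1,\ 1∗1$ | $0∗∗$ |

Give each nondegenerate cube of $F$ a *support*, a set of two-letter words. Witnesses have empty support. For $a,b\in\{0,1,∗\}$, put $\operatorname{sp}(a0b)=\{ab\}$. Finally, put

$$\operatorname{sp}(1∗0)=\{1∗\},\quad \operatorname{sp}(0∗1)=\{∗1\},\quad \operatorname{sp}(0∗0)=\{∗0,\ 1∗\},\quad \operatorname{sp}(0∗∗)=\{∗∗\}.$$

Three properties follow by inspection.

- **(i)** Every entry of column (a) is a witness or is degenerate.
- **(ii)** In each row, $\operatorname{sp}(t)$ is the union of the supports in column (b).
- **(iii)** The cube $01∗$ is degenerate. Every other face $0ab$ of $0∗∗$ is nondegenerate and has support $P^1(ab)$.

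**Step 2: tensoring.** Let $W=\square^{i-1}\otimes F\otimes\square^{n-i-1}$. An *outer word* is a pair $\omega=(u,v)$ of words of lengths $i-1$ and $n-i-1$. Write $\omega\cdot z=u\otimes z\otimes v$.

For any marking $L$ of $\square^n$, define $W[L]$ by marking a nondegenerate cube $\omega\cdot z$ exactly when

$$uz'v\in L\quad\text{for all }z'\in\operatorname{sp}(z).$$

In particular, $\omega\cdot s$ is marked for every witness $s$. The square $∗0∗$ gives a regular inclusion $\iota_L\colon\square^n[L]\to W[L]$.

For any row and any $\omega$, the pair $(\omega\cdot s,\omega\cdot t)$ satisfies conditions 1 and 2 of Lemma 2.2 with the marking $C$. For condition 1, a face that must be marked has the form $\omega'\cdot s'$ with $s'$ in column (a), so (i) applies. For condition 2, the facets $\omega'\cdot s$, with $\omega'$ a facet of $\omega$, are marked. So are the facets $\omega\cdot z$ with $z$ a witness or degenerate. If $\omega\cdot t$ is marked, then (ii) shows that the remaining facets are marked too.

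Starting from $\square^n[L]$, attach these pairs for rows 1, 2, 3, 4 in that order. Within each row, proceed by increasing dimension of $\omega$. At each stage every facet of $\omega\cdot s$ other than $\omega\cdot t$ is already present. By (F3), the process exhausts $W[L]$. Hence

$$\iota_L\in\mathcal A\quad\text{for every marking }L.\tag{1}$$

**Step 3: the box inclusion.** Put $L=\Phi(M)$. This marking is parallel and contains $∗^n$. Let $\omega_1$ be the outer word consisting of stars, and let $\omega_0$ be obtained from it by putting $\varepsilon$ in position $k$. The two faces missing from the box are $\omega_0\cdot(∗0∗)$ and $\omega_1\cdot(∗0∗)$.

Start from $\sqcap^n_{k,\varepsilon}[L]$. Attach rows 1–3 for all $\omega$, which is possible because these rows do not involve $∗0∗$. Then attach row 4 for all $\omega\notin\{\omega_0,\omega_1\}$; these outer words are closed under taking faces. Six nondegenerate cubes remain:

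$$\omega_a\cdot z,\qquad a\in\{0,1\},\quad z\in\{0∗∗,\ ∗0∗,\ ∗∗∗\}.$$

By (iii), the $n$-cube $\omega_1\cdot(0∗∗)$ sends every word of $M$ to a marked cube. Its $(k,\varepsilon)$-facet $\omega_0\cdot(0∗∗)$ is unmarked, and its other facets are present. Attach this pair by a pushout of $j(M)$. Finally, attach the pair in row 5, first for $\omega_0$ and then for $\omega_1$.

This proves $\iota_L\circ j(L)\in\mathcal A$. By (1) and cancellation, $j(L)\in\mathcal A$.

**Step 4: the marking extension.** Put $L^-=L^+\smallsetminus\{\mu\}$. The map $W[L^-]\to W[L^+]$ marks exactly two more cubes, $\omega_0\cdot(0∗∗)$ and $\omega_0\cdot(∗0∗)$.

The fold $\Phi$ sends each facet other than $\mu$ to a set of facets other than $\mu$. So by (iii), $\omega_1\cdot(0∗∗)$ defines a map $\square^n[M^+\smallsetminus\{\mu\}]\to W[L^-]$. A pushout of $m(M)$ along it marks the first cube.

Now every facet of $\omega_0\cdot(∗∗∗)$ is marked except $\omega_0\cdot(∗0∗)$. By row 5, a pushout of some $m(C)$ marks this second cube. Thus $W[L^-]\to W[L^+]$ lies in $\mathcal A$.

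Its composite with $\iota_{L^-}$ is $\iota_{L^+}\circ m(L)$. By (1) and cancellation, $m(L)\in\mathcal A$. ∎

## 4. Proof of Theorem A

We show that a sequence of folds carries $C$ into $E$. We first work on one side of position $k$.

Let $C_r^\alpha$ be the set of words of length $r$ that do not begin with $\bar\alpha$. Let $E_0^\alpha$ consist of the empty word, and put

$$E_r^\alpha=\alpha E_{r-1}^\alpha\ \cup\ ∗E_{r-1}^{\bar\alpha}.$$

We omit the length when it is clear. For $K\in\{C,E\}$, the marking $K^n_{k,\varepsilon}$ consists of the words $u∗v$, with $u$ of length $k-1$, such that both $v$ and the reverse of $u$ lie in $K^{\bar\varepsilon}$.

**Lemma 4.1.** *For all $r\ge0$ and $\alpha$, some composite of folds maps $C_r^\alpha$ into $E_r^\alpha$.*

*Proof.* The case $r=0$ is trivial. We establish four statements.

**(a) Every fold maps $E^0_r$ into itself and $E_r^1$ into itself.** In a word of either set, the letters at positions $i,i+1$ are one of $\gamma\gamma$, $\gamma∗$, $∗\bar\gamma$, $∗∗$, where $\gamma$ is determined by the number of preceding stars. Every fold fixes $\gamma\gamma$ and $∗∗$, and maps $\{\gamma∗,\ ∗\bar\gamma\}$ into itself. Exchanging $\gamma∗$ and $∗\bar\gamma$ does not change the condition on the later letters.

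**(b) The composite $\Pi^\alpha=P^\alpha_{r-1}\circ\dots\circ P^\alpha_1$ maps $\alpha E^{\bar\alpha}$ into $\{\alpha^r\}$. It maps each of $\bar\alpha E^\alpha$ and $∗E^\alpha$ into itself.** This is clear for $r=1$. For $r\geq2$,

$$P_1^\alpha(\alpha E^{\bar\alpha})=P_1^\alpha(\alpha\bar\alpha E^{\bar\alpha}\cup\alpha∗E^\alpha)=\alpha\alpha E^{\bar\alpha},$$

so the first assertion follows by induction. Words in the other two sets begin with $\bar\alpha\alpha$, $\bar\alpha∗$, $∗\alpha$ or $∗∗$, and so are fixed by $P_1^\alpha$. The later folds preserve these sets by (a), applied to the last $r-1$ letters.

**(c) The alternating composite $\Sigma^\alpha=\cdots\circ Q_3^\alpha\circ Q_2^{\bar\alpha}\circ Q_1^\alpha$ of $r-1$ folds maps $∗E^\alpha$ into $\{∗^r\}$.** This follows by induction from

$$Q_1^\alpha(∗E^\alpha)=Q_1^\alpha(∗\alpha E^\alpha\cup∗∗E^{\bar\alpha})=∗∗E^{\bar\alpha}.$$

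**(d) Some composite $\Psi_r$ of folds maps every word of length $r$ into $E^0_r\cup E_r^1$.** Take $\Psi_0$ to be the identity. Applying $\Psi_{r-1}$ to the last $r-1$ letters lands in

$$E^0_r\cup E^1_r\cup 1E^0_{r-1}\cup 0E^1_{r-1}.$$

By (a) and (b), applying $\Pi^1$ and then $\Pi^0$ lands in $E_r^0\cup E_r^1$.

To prove the lemma, apply $\Psi_{r-1}$ to the last $r-1$ letters of $C^\alpha_r$. The result lies in

$$E_r^\alpha\cup\alpha E_{r-1}^{\bar\alpha}\cup ∗E_{r-1}^\alpha .$$

By (a) and (b), $\Pi^\alpha$ maps this into $E_r^\alpha\cup ∗E_{r-1}^\alpha$. By (a) and (c), $\Sigma^\alpha$ maps that into $E_r^\alpha$. ∎

*Proof of Theorem A.* Apply the folds of Lemma 4.1 to the right of position $k$, and their mirror images to the left. The mirror image of $P^\alpha$ is $Q^\alpha$, so these are again folds. Together they map $C^n_{k,\varepsilon}$ into $E^n_{k,\varepsilon}$, and none involves position $k$.

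By Proposition 3.1, $E$ contains a good marking. Hence $E$ is good, and all $E$-generators lie in $\mathcal A$.

Let $p$ be a map with $C$-comical codomain. By Lemma 2.1, if $p$ lifts against the $C$-generators, then it lifts against the $E$-generators. Conversely, the $C$-generators are pushouts of $D$-generators, which are pushouts of $E$-generators. So the three lifting properties are equivalent for $p$.

Taking the codomain to be $\square^0$ shows that the three notions of comical set agree. Taking it to be any fibrant object of the model structure in (K2) shows that each of the three families, with the extra generators, generates that model structure. By uniqueness, it equals the model structure in (K1) when $\square$ has both connections. The assertions about $T$ now follow from (K1) and (K2). ∎

## 5. Proof of Theorem B

### 5.1. Sufficiency

Suppose $M$ contains the words of $E$ of dimension at most $N$. The map $j(M\cup E)$ is a pushout of $j(E)$, so it is a trivial cofibration by Theorem A. Its domain and codomain are obtained from those of $j(M)$ by pushouts of markers of dimension greater than $N$. By two-out-of-three, $j(M)$ is a weak equivalence.

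### 5.2. Fibrant objects built from cocycles

We use integral cubical cochains that vanish on degenerate cubes. On the faces of a standard cube, the boundary is

$$\partial w=\sum_{i:\,w_i=∗}(-1)^{\#\{h<i\,:\,w_h=∗\}}\bigl(w[i{:}1]-w[i{:}0]\bigr).$$

In this subsection $(n,k,\varepsilon)$ is arbitrary and $d\ge1$.

A $d$-cocycle on $\sqcap^n_{k,\varepsilon}$ has a unique extension to a cocycle on $\square^n$, provided we require the value $0$ on $∗^n$ when $n=d$. Indeed, if $n=d+1$, the cocycle condition on $∗^n$ determines the value on $\mu$. If $n=d+2$, the condition on $\mu$ follows from $\partial\partial=0$. In the remaining dimensions there is nothing to check. We call this the *canonical extension*.

Let $B_d$ be the cubical set whose $n$-cubes are the $d$-cocycles on $\square^n$ with nonnegative values. Mark every cube of positive dimension except the $d$-cubes of nonzero value. A map $Y\to B_d$ is then a nonnegative $d$-cocycle on $Y$ that vanishes on marked $d$-cubes.

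**Lemma 5.1.** *In every variant with $N\ge d$, the object $B_d$ is fibrant and the zero cocycle $\square^0\to B_d$ is a fibration.*

*Proof.* Markers of dimension greater than $d$ pose no problem. For the $C$-generators, use canonical extensions; only $n=d+1$ needs attention.

The facets having the same sign as $\mu$ in $\partial(∗^n)$ are the $∗^n[i{:}\eta]$ with $i+\eta\equiv k+\varepsilon \pmod 2$. Apart from $\mu$, they all belong to $C$. So the canonical value on $\mu$ is the sum of the values on the facets of opposite sign. This value is nonnegative, and it is zero if all other facets are marked.

We now recall the Rezk maps. The domain $R$ of a basic Rezk map $R\to R'$ is a union of two marked squares along an edge. In each square, the two edges of one boundary path from $00$ to $11$ are marked. The object $R'$ marks all remaining edges. A general Rezk map is the pushout-product, for $\otimes$, of such a map with $\partial\square^p\to\square^p$ on the left and $\partial\square^q\to\square^q$ on the right.

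A Rezk map therefore only marks the cubes $∗^p\otimes e\otimes ∗^q$, for $e$ an unmarked edge of $R$. All other cubes $u\otimes z\otimes v$ with $\dim z\geq1$ are already marked. We may assume $d=p+q+1$. For each square $s$ of $R$, the cocycle condition on $∗^p\otimes s\otimes ∗^q$ says that the values on its two unmarked facets sum to zero. Both values are nonnegative, so both vanish. Thus $B_d$ is fibrant.

The map $\square^0\to B_d$ lifts against $j(C)$ by uniqueness of canonical extensions. It lifts against the other generators because they are isomorphisms on underlying cubical sets. ∎

**Lemma 5.2.** *Let $a$ be a nonnegative $d$-cocycle on $\square^n$. If $a$ vanishes on the $d$-faces in $C^n_{k,\varepsilon}$ and on the $d$-faces of $\mu$, then $a=0$.*

*Proof.* Suppose $a(w)>0$ for some $w$ with $w_k=∗$. Choose such a $w$ with as few letters $\varepsilon$ adjacent to position $k$ as possible. Since $w\notin C$, we have $w_i=\varepsilon$ for some $i=k\pm1$. Put $s=w[i{:}∗]$.

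In $\partial s$, the facets $w$ and $s[k{:}\varepsilon]$ have opposite signs. So some facet $w'=s[l{:}\eta]$ with the sign of $s[k{:}\varepsilon]$ has $a(w')>0$. Since $a$ vanishes on the faces of $\mu$, we have $l\ne k$. If $l=k\pm1$, the sign forces $\eta=\bar\varepsilon$. Thus $w'$ has fewer letters $\varepsilon$ adjacent to position $k$ than $w$ has, a contradiction.

So $a$ vanishes on all words with $k$-th letter $∗$. If $v_k=\bar\varepsilon$, the cocycle condition on $v[k{:}∗]$ now gives $a(v)=a(v[k{:}\varepsilon])=0$. ∎

Let $r>d$. Consider a nonnegative $d$-cocycle $a$ and an integral $r$-cocycle $c$ on a cubical set $Y$. Call the pair *compatible* if $c(y)=0$ for every $r$-cube $y\colon\square^r\to Y$ along which $a$ pulls back to zero.

Compatibility is preserved by pullback and can be checked on cubes. So the compatible pairs on standard cubes form a cubical set $B_{d,r}$ that represents compatible pairs. Mark $(a,c)$ when $a$ is marked in $B_d$.

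**Lemma 5.3.** *The object $B_{d,r}$ is fibrant in every variant with $N\ge d$.*

*Proof.* Generators that only add markings are handled by Lemma 5.1. Given a map $(a,c)\colon\sqcap^n_{k,\varepsilon}[C]\to B_{d,r}$, extend both cocycles canonically. The extension of $a$ is nonnegative by Lemma 5.1.

It remains to check compatibility on the new nondegenerate $r$-cubes. If $n=r$, then $c(∗^n)=0$. Suppose $n=r+1$ and $a$ vanishes on the $d$-faces of $\mu$. Then $a=0$ by Lemma 5.2. Compatibility on the box shows that $c$ vanishes on every facet other than $\mu$. Hence $c(\mu)=0$. ∎

### 5.3. Necessity

Suppose $w\in E\smallsetminus M$ has dimension $d\le N$. We show that the cofibration $j(M)$ is not trivial.

**Case $d=n$.** The cocycle with value $1$ on $∗^n$ defines a map $\square^n[M]\to B_n$ that vanishes on the box. So $j(M)$ does not lift against the fibration $\square^0\to B_n$.

**Case $d=n-1$.** The indicator function of $w$ defines a map from the marked box to $B_{n-1}$. By the definition of $E$, the facets $w$ and $\mu$ have the same sign in $\partial(∗^n)$. An extension would therefore take the value $-1$ on $\mu$, which is impossible.

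**Case $d\le n-2$.** Put $v=w[k{:}\bar\varepsilon]$. By the definition of $E$, the parity of

$$v_i+\#\{h<i:v_h=∗\}$$

is the same for all $i$ with $v_i\ne ∗$. So $v$ has the same sign in the boundary of every $d$-face containing it. The indicator function $a$ of these $d$-faces is thus, up to sign, the coboundary of the indicator of $v$. In particular, $a$ is a nonnegative cocycle.

The support of $a$ consists of $w$ and a nonempty set of faces of $\mu'=∗^n[k{:}\bar\varepsilon]$. Hence $a$ vanishes on $M$ and on the faces of $\mu$, but not on all faces of $\mu'$.

Let $c$ be the indicator of $\mu'$, regarded as an $(n-1)$-cocycle on the box. Then $(a,c)$ defines a map $\sqcap^n_{k,\varepsilon}[M]\to B_{d,n-1}$. Any extension has the same $a$, because all $d$-faces lie in the box. It also has $c(\mu)=1$, by the cocycle condition. This violates compatibility at $\mu$, so no extension exists.

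Theorem B is proved. ∎

## 6. Proof of Theorem C

Assume that $\square$ contains the max-connections, and write $\vee$ for the maximum. If it contains only the min-connections, interchange $0$ and $1$ throughout.

Recall that $X\circledast Y$ is the geometric product with the following marking: a nondegenerate cube $x\otimes y$ is unmarked exactly when one of $x,y$ is a vertex and the other is unmarked. The maps $X\to\square^0$ and $Y\to\square^0$ induce the natural map $X\circledast Y\to X\times Y$.

### 6.1. The defect of a cube

A *presentation* of a cube $z$ of $X\times Y$ is an expression

$$z(\xi,\tau)=\bigl(x(\xi),\ y(g_1(\xi),\dots,g_e(\xi),\tau)\bigr).\tag{2}$$

Here $x$ is a $p$-cube of $X$, $y$ is a nondegenerate $b$-cube of $Y$, the map $g\colon[1]^p\to[1]^e$ is an epimorphism, and $\tau$ is a list of $b-e$ variables.

By (F1), every cube has a presentation with $e=b$. The cube $y$ is determined by $z$, and $x,g$ are determined by $z$ and $e$. The *defect* of $z$ is the least possible $e$. The *rank* of $z$ is the triple

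$$(b,\ \text{defect of }z,\ \dim z),$$

and ranks are ordered lexicographically.

Say that a degeneracy $\sigma_i$ *involves* variable $i$, and that a connection $\gamma_{i,\eta}$ involves variables $i$ and $i+1$.

**Lemma 6.1.** *Suppose the cube (2) equals $z'\rho$ for a single degeneracy or connection $\rho$. Then the map $(g,\tau)$ factors through $\rho$, the map $\rho$ involves only $\xi$-variables, and $z'$ has smaller rank than $z$.*

*Proof.* The first assertion follows from uniqueness in (F1). For each variable it involves, $\rho$ identifies two points that differ in that variable. So $\rho$ cannot involve a $\tau$-variable. Precomposing with a section of $\rho$ gives a presentation of $z'$ with the same $y$ and $e$. Taking $e$ minimal gives the assertion about rank. ∎

By (F3) and Lemma 6.1, the natural map sends the nondegenerate cubes $x\otimes y$ of $X\circledast Y$ bijectively to the nondegenerate cubes $(x(\xi),y(\tau))$ of defect $0$. It is therefore a monomorphism, by (F1).

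It is also regular. If $x$ and $y$ both have positive dimension, then both components of the image are degenerate, so the image is marked. If one of them is a vertex, the image is marked exactly when the other is.

### 6.2. Pairing the remaining cubes

For a presentation (2) with $e\ge1$, define a cube of one dimension more by

$$\Theta(x,g,y)(\xi,t,\tau)=\bigl(x(\xi),\ y(g_1(\xi),\dots,g_{e-1}(\xi),\ g_e(\xi)\vee t,\ \tau)\bigr).$$

Its facet $t=0$ is $z$. Its defect is exactly $e$, because $g_e\vee t$ is not the function $t$.

Call the cubes of this form *upper*. Call a cube *lower* if it is nondegenerate, has positive defect, and is not upper. For $z$ of positive defect, let $\theta z$ be $\Theta$ of its presentation with minimal $e$.

**Lemma 6.2.** *Let $z$ have positive defect. Every facet of $\theta z$ other than the facet $t=0$ either has smaller rank than $z$, or is upper and has the same rank as $z$.*

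*Proof.* On a facet $t=1$ or $\tau_i=\eta$, an argument of $y$ is constant, so $b$ decreases.

On a facet $\xi_i=\eta$, let $x'$ and $g'$ be the restrictions of $x$ and $g$. There are three cases.

- If some $g'_h$ with $h<e$ is constant, or if $g'_e=1$, then again $b$ decreases.
- Otherwise, if $g'_e=0$, then $t$ joins the list $\tau$, and the defect decreases.
- In the remaining case $g'$ is an epimorphism, and the facet is the upper cube $\Theta(x',g',y)$. ∎

**Lemma 6.3.** *The operation $\theta$ is a bijection from the lower cubes to the nondegenerate upper cubes.*

*Proof.* Let $z$ be lower, and suppose $\theta z$ factors through a degeneracy or connection $\rho$. By Lemma 6.1, $\rho$ involves no $\tau$-variable. It must involve $t$, since otherwise setting $t=0$ would show that $z$ is degenerate.

As $g_e$ is monotone and nonconstant, $g_e\vee t$ equals $t$ at $\xi=(0,\dots,0)$. So $\rho$ is neither the degeneracy forgetting $t$ nor the min-connection in $(\xi_p,t)$. It is therefore the max-connection in $(\xi_p,t)$. But then $z$ also equals the facet $\xi_p=0$ of $\theta z$, contradicting Lemma 6.2. Hence $\theta z$ is nondegenerate.

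The rank of $\theta z$ determines the position of $t$, and setting $t=0$ recovers $z$. So $\theta$ is injective.

For surjectivity, let $\Theta(x,g,y)$ be nondegenerate, and let $z$ be its facet $t=0$.

- If $z$ had defect less than $e$, then $g_e=\xi_p$, and $x,g_1,\dots,g_{e-1}$ would be independent of $\xi_p$. Then $\Theta(x,g,y)$ would be a max-connection on $z$. So $\Theta(x,g,y)=\theta z$.
- If $z$ were degenerate, then by Lemma 6.1 both $x$ and $g$ would factor through one degeneracy or connection. Then $\theta z$ would be degenerate.
- If $z$ were upper, then $\theta z$ would be a max-connection on $z$.

Thus $z$ is lower. ∎

**Lemma 6.4.** *Let $z$ be lower. The pair $(\theta z,z)$ satisfies conditions 1 and 2 of Lemma 2.2 for the marking $D$, with $k$ the position of $t$ and $\varepsilon=0$.*

*Proof.* Consider a face in $D$. The variable $t$ is free on it, so its $X$-component is degenerate. Its $Y$-component is $yh$, where $h$ is the restriction of $(g_1,\dots,g_e\vee t,\tau)$ to the face. It suffices to show that $h$ is not injective, since $yh$ is then degenerate.

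If all $\xi$-variables are set to $1$, then $g_e=1$ on the face, and $h$ is independent of $t$.

Otherwise, by the definition of $D$, some $\xi_i$ is free and all later $\xi$-variables are set to $1$. Suppose $h$ is injective. Then it is a composite of faces. Its $e$-th coordinate must be $t$, and $\xi_i$ must be one of its earlier coordinates. By (F2), $g_e$ depends only on variables after $\xi_i$. So $g_e=1$ on the face, a contradiction. This proves condition 1.

Now suppose $z$ is marked, and let $r=\dim z$, so that $r\geq b$. The $X$-component of a facet of $\theta z$ either equals that of $z$ or is degenerate. Its $Y$-component is $yh$ for some $h\colon[1]^r\to[1]^b$. This is degenerate unless $r=b$ and $h$ is the identity, and in that case it equals the $Y$-component of $z$. So every facet of $\theta z$ is marked. ∎

### 6.3. Conclusion

*Proof of (1).* Well-order the lower cubes compatibly with rank. Starting from $X\circledast Y$, attach the pairs $(\theta z,z)$ in this order, taking unions at limit stages.

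At the stage for $z$, consider a facet of $\theta z$ other than the facet $t=0$. By Lemmas 6.1 and 6.2, its root has smaller rank than $z$, or is upper of the same rank. By Lemma 6.3, this root has defect $0$, or equals $z'$ or $\theta z'$ for a lower cube $z'$ of smaller rank than $z$. In each case it is already present.

By Lemma 6.3 the pairs are disjoint, so neither $z$ nor $\theta z$ has been added earlier. Lemmas 2.2 and 6.4 show that this stage is a pushout of $j(D)$ or $j(D^+)$. Both are trivial cofibrations.

By Lemma 6.3 again, the process exhausts $X\times Y$. This proves (1).

*Proof of (2).* We first check that $X\circledast-$ preserves weak equivalences. When $\square$ has both connections, this follows from (K1) and Theorem A, since every object is cofibrant.

When $\square$ has one connection, let $i_!$ be the cocontinuous functor that freely adds the other. It preserves geometric products and the decomposition into nondegenerate cubes, with their markings. So it preserves $\circledast$. Moreover $Ti_!\cong T$, as both functors are cocontinuous and agree on standard cubes and markers. By (K2), both triangulation functors preserve and reflect weak equivalences, and hence so does $i_!$. The assertion therefore reduces to the case of both connections.

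By (1) and two-out-of-three, $X\times-$ preserves weak equivalences. By (F4) it preserves colimits, so the locally presentable category $\mathsf{cSet}^+$ is cartesian closed.

The pushout-product of monomorphisms $u\colon A\to A'$ and $f\colon Y\to Y'$ is a monomorphism, as this holds for presheaves. If $f$ is a weak equivalence, then $A\times f$ and $A'\times f$ are trivial cofibrations. The latter factors as a pushout of the former followed by the pushout-product. So the pushout-product is a weak equivalence. This proves (2).

*Proof of (3).* The composite

$$T(X\circledast Y)\to T(X\times Y)\to TX\times TY$$

is an isomorphism by the strong monoidality in (K1), using $i_!$ if there is only one connection. The first map is a weak equivalence by (1). Hence so is the second.

*Failure without connections.* Forgetting markings sends every generator to an open box inclusion or an isomorphism. It is therefore left Quillen to the usual model structure for homotopy types on cubical sets, and so preserves weak equivalences.

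Without connections, $\square^1\times\square^1$ has the homotopy type of $S^1\vee S^2$; see [Ja, Rem. 3.5]. Thus (1) fails for $X=Y=\square^1$. Also, the product of the weak equivalence $\square^1[\{∗\}]\to\square^0$ with $\square^1$ is not a weak equivalence, so (2) fails. ∎
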